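\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\GBCm{\mathsf{GBC}^-}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\KM{\mathsf{KM}}
\newcommand\KMCC{\mathsf{KMCC}}
\newcommand\CA[1]{\Pi^1_{#1}\text{-}\mathsf{CA}}
\newcommand\CC[1]{\Sigma^1_{#1}\text{-}\mathsf{CC}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Hyp{\operatorname{Hyp}}
\newcommand\Def{\operatorname{Def}}
\newcommand\Xcal{\mathcal X}
\newcommand\Ycal{\mathcal Y}
\newcommand\Zcal{\mathcal Z}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\seq[1]{\langle #1\rangle}
\renewcommand\phi{\varphi}

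\title[Least models and Rosser's trick]{Least models of second-order set theories\\ and Rosser's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Williams proved that the second-order set theories from $\GBC+\CA1$ to $\KMCC$ have no least transitive model, whereas those from $\GBC$ to $\GBC+\ETR_\Ord$ have one. I give a short proof. The negative half needs only Henkin's construction, the Mostowski collapse, and a Rosser sentence. The same argument shows that $\GBC+\ETR$ has no least transitive model, answering a question of Williams.
\end{abstract}

\maketitle

\section*{Introduction}

Shepherdson \cite{She53} and Cohen \cite{Coh63} found that if $\ZFC$ has transitive models at all, then one of them is contained in all the others. Once classes are admitted as objects, whether this remains true depends on which classes the axioms demand.

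\begin{definition}
A model $(M,\Xcal)$, with sets $M$ and classes $\Xcal\subseteq\mathcal P(M)$, is \emph{transitive} if $M$ is a transitive set and membership is the real $\in$. Its \emph{height} is $\Ord\cap M$. A transitive $(M,\Xcal)\models T$ is \emph{least} if $M\subseteq N$ and $\Xcal\subseteq\Ycal$ for every transitive $(N,\Ycal)\models T$.
\end{definition}

The subject of this article is the main theorem on least models in Williams's dissertation. In the positive assertions it is understood that the theory has some transitive model.

\begin{theorem}[{Williams \cite[theorem 4.3]{Wil18}}]\label{main}\
\begin{enumerate}
\item Neither $\KM$ nor $\KMCC$ has a least transitive model.
\item For $k\ge1$, neither $\GBC+\CA k$ nor $\GBC+\CA k+\CC k$ has one.
\item For $\omega^\omega\le\Gamma\le\Ord$, the theory $\GBC+\ETR_\Gamma$ has one.\footnote{As in \cite[section 4.4]{Wil18}, $\Gamma$ is given by a first-order definition which is absolute to $L$. Section \ref{sec:medium} assumes less.}
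\item \emph{(Shepherdson)} $\GBC$ has one.
\end{enumerate}
\end{theorem}

The difficulty lies in (1) and (2). Williams unrolls a model of class theory into a taller model of set theory, and develops the constructible hierarchy past $\Ord$ to show that $\CA1$ yields a code for the next admissible set $\Hyp(V)$. A theorem of H.~Friedman \cite{Fri73}, extended to ill-founded models by means of Barwise's admissible covers, then gives a second model which omits a class of the first. The shortest earlier proof known to me is Enayat's, recorded in \cite[section 4.3]{Wil18}. It replaces the last step with a theorem of Barwise \cite[theorem IV.1.1]{Bar75}, but it still needs the unrolling and the existence of $\Hyp(V)$.

The proof of (1) and (2) given here uses no unrolling, constructibility, admissible sets, or infinitary logic. To each sentence it attaches the tree of attempts to build a transitive model of that sentence, and it then considers a sentence which compares its own tree with the tree of its negation. Making the comparison takes a single elementary recursion, so we get more.

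\begin{theorem}\label{strong}
No computably axiomatized extension of $\GBCm+\ETR$ has a least transitive model.
\end{theorem}

This answers \cite[question 4.7]{Wil18}. The version of that question for $\GB+\ETR$ is the main problem left open in \cite{Wil19}, and it is settled too; see remark \ref{rem}. I know of no earlier solution.

The ingredients are classical. The self-referential comparison is Rosser's \cite{Ros36}. Labelling a search tree with ordinals to ensure well-foundedness is the device behind Shoenfield absoluteness \cite{Sho61}. Comparing two trees is how one proves $\Sigma^1_1$-separation in $\mathsf{ATR}_0$ \cite[section V.5]{Sim09}. Connections between incompleteness and minimality of models are familiar in second-order arithmetic from work of H.~Friedman, Steel, and Mummert and Simpson; see \cite{LW20} for an account. What I add is their combination at the least height of a transitive model, where all of the search trees appear to be well-founded.

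Section \ref{sec:wf} fixes notation. Sections \ref{sec:strong}--\ref{sec:weak} prove theorems \ref{main} and \ref{strong}, going from strong theories to weak ones. A coda, not needed for those theorems, adapts the argument to Williams's companion result about models with a fixed first-order part.

\section{Well-founded classes and recursion}\label{sec:wf}

All theories are in the two-sorted language of sets and classes. A formula is \emph{elementary} if it has no class quantifiers; it may have set and class parameters. The axioms of $\GBC$ are $\ZFC$ for sets, Class Extensionality, Class Replacement, Global Choice, and Comprehension for elementary formulae. Omitting Powerset, while keeping Collection for sets, gives $\GBCm$. The schema $\CA k$ is Comprehension for $\Pi^1_k$-formulae. All we need to know about the theories in (1) and (2) of theorem \ref{main} is that they are computably axiomatized and include $\GBC+\CA1$.

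By Global Choice, a class relation is well-founded, in the sense that nonempty classes have minimal elements, just in case no set is an infinite descending sequence for it. So well-foundedness is elementary. Let $\prec$ be a well-founded strict partial order on a class $D$ and let $\psi$ be elementary. A \emph{solution} to the recursion of $\psi$ along $\prec$ is a class $F\subseteq D\times V$ such that
\[
(r,x)\in F\iff\psi(x,r,F\rest r)\qquad\text{for all $r\in D$ and all $x$,}
\]
where $F\rest r=\{(q,y)\in F:q\prec r\}$. The schema $\ETR$ says that all such recursions have solutions, and $\ETR_\Gamma$ says this for recursions along the well-order $\Gamma$.\footnote{Some presentations do not let $\psi$ mention $r$. This makes no difference. Along a well-order, put a marker into each slice and recover $r$ as the first stage missing from $F\rest r$. Recursion along other well-founded relations reduces to recursion along well-orders \cite[lemma 7]{GH16}.} Note that $\ETR_\Gamma$ also gives solutions along any suborder of $\Gamma$, by doing nothing at the other stages. The following is standard.

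\begin{lemma}[Over $\GBCm$]\label{etr}
A recursion has at most one solution, and $\CA1$ implies $\ETR$.
\end{lemma}

\begin{proof}
A \emph{partial solution} is a solution on a downward closed subclass of $D$. Two partial solutions agree on their common domain, as they cannot have a minimal point of disagreement. Under $\CA1$ the union of all partial solutions and the union of their domains are classes, being $\Sigma^1_1$-definable. So there is a largest partial solution. Its domain is $D$, since otherwise Elementary Comprehension would extend it to a minimal point outside its domain.
\end{proof}

\section{Strong theories}\label{sec:strong}

In this section I prove theorem \ref{strong}. By lemma \ref{etr}, it implies (1) and (2) of theorem \ref{main}.

Fix a theory $T\supseteq\GBCm$ with a computable set of axioms. Add set constants $c_0,c_1,\ldots$ and class constants $C_0,C_1,\ldots$ to the language, and let $H$ be the usual computable set of Henkin axioms $\exists v\,\psi(v)\to\psi(d_\psi)$, with $d_\psi$ a fresh constant of the same sort as $v$. Every structure for the original language expands to a model of $H$, and every consistent theory containing $H$ has a model in which each object is named by a constant. Let $\sigma_0,\sigma_1,\ldots$ computably list the sentences of the enlarged language.

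A \emph{tree} is a nonempty class of finite sequences closed under initial segments. The \emph{children} of a node are its one-step extensions in the tree. A \emph{branch} is always infinite.

\begin{definition}\label{tree}
For a sentence $\phi$ of the original language, $S_\phi$ is the tree of all finite sequences $\seq{(\theta_i,\alpha_i):i<n}$, with $\theta_i\in\{\sigma_i,\neg\sigma_i\}$ and $\alpha_i$ an ordinal, such that
\begin{enumerate}
\item[(a)] no number below $n$ codes a proof of a contradiction from $T+H+\phi+\{\theta_i:i<n\}$; and
\item[(b)] if $i,j<n$ and the sentence $c_i\in c_j$ is among $\theta_0,\ldots,\theta_{n-1}$, then $\alpha_i<\alpha_j$.
\end{enumerate}
Let $S_\phi(\delta)$ be the subtree in which all the $\alpha_i$ are below $\delta$.
\end{definition}

This definition is first-order and uniform in the G\"odel number of $\phi$. Evaluated in a transitive model of height $\delta$, it gives exactly $S_\phi(\delta)$.

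\begin{lemma}\label{branch}
$S_\phi(\delta)$ has a branch if and only if $T+\phi$ has a transitive model of height $\le\delta$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Expand the model to satisfy $H$. Let $\theta_i$ be whichever of $\sigma_i$ and $\neg\sigma_i$ is true, and let $\alpha_i$ be the rank of the set named by $c_i$.

$(\Rightarrow)$ Given a branch, $T+H+\phi+\{\theta_i:i<\omega\}$ is consistent by (a). Take a model of it in which each object is named. For each set $x$ of the model put $\rho(x)=\min\{\alpha_i:c_i\text{ names }x\}$. By (b), if the model satisfies $x\in y$ then $\rho(x)<\rho(y)$. So the Mostowski collapse gives an isomorphic transitive model, in which the image of $x$ has rank at most $\rho(x)<\delta$.
\end{proof}

\begin{definition}
A \emph{comparison} of a tree $S$ with a tree $U$ is a relation $R\subseteq S\times U$ such that, for all $s\in S$ and $u\in U$,
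\[
s\mathrel Ru\iff\text{for every child $s'$ of $s$ there is a child $u'$ of $u$ with }s'\mathrel Ru'.
\]
\end{definition}

For well-founded trees, $s\mathrel Ru$ says that the rank of $s$ is at most the rank of $u$. The next lemma, however, does not assume well-foundedness.

\begin{lemma}\label{compare}
Let $R$ be a comparison of $S$ with $U$. If $(\emptyset,\emptyset)\in R$ and $S$ has a branch, then so does $U$. If $(\emptyset,\emptyset)\notin R$ and $U$ has a branch, then so does $S$.
\end{lemma}

\begin{proof}
In the first case follow a branch $s_0,s_1,\ldots$ of $S$ from the root. Given $u_n$ with $(s_n,u_n)\in R$, choose a child $u_{n+1}$ of $u_n$ with $(s_{n+1},u_{n+1})\in R$. In the second case follow a branch $u_0,u_1,\ldots$ of $U$. Given $s_n$ with $(s_n,u_n)\notin R$, choose a child $s_{n+1}$ of $s_n$ which is related to no child of $u_n$. Then $(s_{n+1},u_{n+1})\notin R$.
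\end{proof}

\begin{proof}[Proof of theorem \ref{strong}]
Suppose that $T$ includes $\ETR$ and has a least transitive model $(M,\Xcal)$, of height $\tau$. Call a transitive model of $T$ \emph{short} if its height is $\tau$. No transitive model of $T$ has smaller height. By the diagonal lemma there is a sentence $\phi$ for which $\GBCm$ proves
\[
\phi\iff\text{some comparison of $S_\phi$ with $S_{\neg\phi}$ contains }(\emptyset,\emptyset).
\]
All short models compute these two trees as $S=S_\phi(\tau)$ and $U=S_{\neg\phi}(\tau)$, and they are correct about which of their classes are comparisons of $S$ with $U$.

I claim that each short model $(N,\Ycal)$ has exactly one such comparison. No branch of $S$ belongs to $N$. Otherwise its ordinals would lie below some $\delta<\tau$, by Replacement in $N$, and lemma \ref{branch} would give a transitive model of $T$ of height less than $\tau$. Thus $(N,\Ycal)$ believes that the relation ``properly extends'' is well-founded on $S$. The definition of a comparison is an elementary recursion along this relation, so it has a solution in $\Ycal$ by $\ETR$, and only one by lemma \ref{etr}.

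Let $R$ be the comparison in $\Xcal$. By leastness, $R$ is the comparison in every short model. If $(\emptyset,\emptyset)\in R$ then all short models satisfy $\phi$, so by lemma \ref{branch} the tree $S$ has a branch and $U$ has none. If $(\emptyset,\emptyset)\notin R$ then all short models satisfy $\neg\phi$, so $U$ has a branch and $S$ has none. Both cases contradict lemma \ref{compare}.
\end{proof}

\begin{remark}\label{rem}
Inside the models, choice was used only to pass from the absence of branches to well-foundedness. Since $S_\phi$ has a definable well-order, this needs no choice. So the proof applies equally to $\GB+\ETR$.
\end{remark}

\section{Medium theories}\label{sec:medium}

Let $\Gamma$ be given by a first-order formula without parameters. Call $\Gamma$ \emph{suitable} if, for every transitive $(M,\Xcal)\models\GBC$, the relation $\Gamma^M$ really is a well-order and $\Gamma^{L^M}$ is a suborder of it. Any $\Gamma\le\Ord$ which is absolute to $L$ is suitable, so the next theorem gives (3) of theorem \ref{main}.\footnote{One may also take $\Gamma$ to be a fixed ordinal, used as a parameter, and consider only models containing it. The proof is unchanged.}

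\begin{theorem}\label{medium}
If $\Gamma$ is suitable and $\GBC+\ETR_\Gamma$ has a transitive model, then it has a least one.
\end{theorem}

The least model is the one found by Williams. I close directly under recursions instead of under iterated truth predicates, and verify Class Replacement by reflection.

\begin{proof}
Let $(M,\Xcal)$ be a transitive model of $\GBC+\ETR_\Gamma$ of the least possible height $\alpha$. Then $L_\alpha=L^M\models\ZFC$, and $\Delta=\Gamma^{L_\alpha}$ really is a well-order. So every elementary recursion along $\Delta$, evaluated over $L_\alpha$ with any subsets of $L_\alpha$ as class parameters, has a unique solution in $V$. Let $\Zcal$ consist of the subsets of $L_\alpha$ which can be obtained in finitely many steps, each step being an elementary definition or an elementary recursion along $\Delta$, evaluated over $L_\alpha$ with the results of earlier steps as class parameters. We will see that $(L_\alpha,\Zcal)$ is the least model. The usual absoluteness of recursion gives the following.
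\begin{itemize}
\item[$(*)$] If a transitive model of $\ZFC$ has a structure and a well-order as elements, then it also has the result of any elementary definition over that structure, and of any elementary recursion over that structure along that well-order.
\end{itemize}

First, let $(N,\Ycal)\models\GBC+\ETR_\Gamma$ be transitive. Then $L_\alpha\subseteq N$, and I claim that $\Zcal\subseteq\Ycal$. If $N$ has height greater than $\alpha$, then $L_\alpha,\Delta\in N$. By $(*)$ each member of $\Zcal$ is then a set of $N$, and hence belongs to $\Ycal$. If $N$ has height $\alpha$, then $L_\alpha=L^N$ and $\Delta$ are definable in $N$, and $\Delta$ is a suborder of $\Gamma^N$. So $(N,\Ycal)$ can carry out each step, with quantifiers relativized to $L$.

It remains to see that $(L_\alpha,\Zcal)\models\GBC+\ETR_\Gamma$. Class Extensionality, Elementary Comprehension, and $\ETR_\Gamma$ hold by construction, and the $L$-order gives Global Choice. For Class Replacement, take a function $F\in\Zcal$ and $a\in L_\alpha$. Let $A_1,\ldots,A_n=F$ be the results of the steps producing $F$. They all belong to $\Xcal$, so $M$ satisfies Separation and Replacement with them as predicates. In particular the restriction of $F$ to $a$ is a subset of $L_\beta$ for all large enough $\beta<\alpha$.

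That the $A_i$ obey their definitions and recursions is a single first-order statement about $(L_\alpha,\in,\Delta,A_1,\ldots,A_n)$ and finitely many set parameters. By L\'evy--Montague reflection along the $L$-hierarchy, applied in $(M,\Xcal)$, there are arbitrarily large limit $\beta<\alpha$ for which it holds in
\[
(L_\beta,\in,\Delta\cap L_\beta,A_1\cap L_\beta,\ldots,A_n\cap L_\beta).
\]
For such $\beta$, each $A_i\cap L_\beta$ arises over $L_\beta$ from the earlier ones by a definition or by a recursion along $\Delta\cap L_\beta\in L_\alpha$. Applying $(*)$ to the model $L_\alpha$, step by step, gives $F\cap L_\beta\in L_\alpha$. With $\beta$ large enough, $F''a=(F\cap L_\beta)''a\in L_\alpha$.
\end{proof}

\section{Weak theories}\label{sec:weak}

Theorem \ref{medium} puts no lower bound on $\Gamma$. When $\Gamma$ is empty, $\GBC+\ETR_\Gamma$ is $\GBC$ and the least model is Shepherdson's $(L_\alpha,\Def(L_\alpha))$. This gives (4) and completes the proof of theorem \ref{main}.

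\section{Coda: a fixed first-order part}

A \emph{$T$-realization} for $M$ is a collection $\Xcal\subseteq\mathcal P(M)$ with $(M,\Xcal)\models T$. Williams's argument also yields the following, in which $M$ may be ill-founded or even $\omega$-nonstandard.

\begin{theorem}[{Williams \cite[theorem 4.5 and section 4.3]{Wil18}}]\label{rlzn}
Let $T\supseteq\GBCm+\CA1$ be computably axiomatized. No countable $M$ has a $T$-realization which is least under inclusion.
\end{theorem}

Let us see that the method of section \ref{sec:strong} recovers this too. The search tree becomes a game in the manner of Svenonius \cite{Sve65}, in which an opponent makes us name every element of $M$. The comparison becomes an inductive definition, as in Moschovakis's stage comparison theorem \cite{Mos74}.

Fix $T$ and a countable $M$ with a $T$-realization. Arrange that $\sigma_i$ mentions only constants of index below $i$, and that the Henkin witnesses $d_\psi$ have distinct odd indices, each larger than those of the constants in $\psi$. In $M$ define the tree $P_\phi$ of sequences $\seq{(\theta_i,a_i):i<n}$ as in definition \ref{tree}, with arbitrary sets $a_i$ in place of the ordinals and with (b) replaced by
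\begin{enumerate}
\item[(b$'$)] if $i,j<n$ and one of $\theta_0,\ldots,\theta_{n-1}$ is $c_i\in c_j$, $c_i=c_j$, or the negation of one of these, then it is true of $a_i$ and $a_j$.
\end{enumerate}
Condition (a) is computable, so $M$ evaluates it correctly when $n$ is standard. If $s$ has even length $n$, an \emph{$a$-child} of $s$ is a child with $a_n=a$. If $s$ has odd length, every child counts as an $a$-child. Working outside $M$, call $K\subseteq P_\phi$ a \emph{strategy} if it consists of nodes of standard length, it contains the root, and each $s\in K$ has an $a$-child in $K$ for every $a\in M$.

\begin{lemma}\label{game}
$P_\phi$ has a strategy if and only if $M$ has a $(T+\phi)$-realization.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Fix a realization $\Ycal$. Let $K$ consist of the nodes $\seq{(\theta_i,a_i):i<n}$ of standard length for which some expansion of $(M,\Ycal)$ to a model of $H$ satisfies $\theta_i$ and interprets $c_i$ as $a_i$, for all $i<n$. Given such a node and $a\in M$, keep the constants of index below $n$, let $c_n$ name $a$ if $n$ is even, and reinterpret the remaining constants, in order of index, to satisfy $H$. Reading off $\theta_n$ and $a_n$ gives an $a$-child in $K$.

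$(\Rightarrow)$ As $M$ is countable, we can follow the strategy for $\omega$ steps so that $a_0,a_2,\ldots$ list $M$. Take a model of $T+H+\phi+\{\theta_i:i<\omega\}$ in which each object is named. By (b$'$), the map $c_i\mapsto a_i$ induces an isomorphism of its first-order part onto $M$.
\end{proof}

Next we need a replacement for lemma \ref{etr}. Let $\Phi$ be an elementary operator on classes which is monotone under inclusion. A \emph{tower} is a total preorder $\preceq$ on a class $A$, with well-founded strict part $\prec$, such that
\[
\{y:y\preceq x\}=\Phi(\{y:y\prec x\})\qquad\text{for all }x\in A.
\]
It is \emph{complete} if $\Phi(A)=A$. Being a complete tower is an elementary property. The next proof follows Zermelo's first proof of the well-ordering theorem; see \cite{Sat15} for more on fixed points in class theory.

\begin{lemma}[Over $\GBCm+\CA1$]\label{tower}
There is exactly one complete tower for $\Phi$.
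\end{lemma}

\begin{proof}
Given towers $\preceq$ and $\preceq'$, let $J$ be the class of $x$ in both fields such that the restriction of $\preceq$ to $\{y:y\preceq x\}$ equals that of $\preceq'$ to $\{y:y\preceq'x\}$. This is a common initial segment. If it were proper in both towers, then both would have $\Phi(J)\setminus J$ as their next level, and that level would lie in $J$. So one tower is an initial segment of the other.

The union of all towers, which exists by $\CA1$, is therefore a tower. Its field $A$ satisfies $A\subseteq\Phi(A)$ by monotonicity. Equality holds, or else we could add $\Phi(A)\setminus A$ as a new top level. Finally, a complete tower has no proper extension, since the next level would be empty. So it is unique.
\end{proof}

\begin{proof}[Proof of theorem \ref{rlzn}]
Let $\Phi_\phi(R)$ be the class of $(s,u)\in P_\phi\times P_{\neg\phi}$ such that
\[
\exists a\ (\forall\text{ $a$-children $s'$ of $s$})\ \forall b\ (\exists\text{ a $b$-child $u'$ of $u$})\ \ (s',u')\in R.
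\]
This operator is elementary and monotone. By the diagonal lemma, take $\phi$ saying that $(\emptyset,\emptyset)$ is in the field of a complete tower for $\Phi_\phi$. Suppose $\Xcal$ is the least $T$-realization for $M$, and let $R=\Phi_\phi(R)$ be the field of its complete tower. By leastness and lemma \ref{tower}, all $T$-realizations have this same complete tower. So they all satisfy $\phi$ if $(\emptyset,\emptyset)\in R$, and they all satisfy $\neg\phi$ otherwise.

In the first case, by lemma \ref{game}, $P_\phi$ has a strategy $K$ and $P_{\neg\phi}$ has none. But the nodes $u$ of standard length with $(s,u)\in R$ for some $s\in K$ form a strategy. Indeed, take the $a$ witnessing $(s,u)\in\Phi_\phi(R)$ and an $a$-child $s'\in K$ of $s$. Then for every $b$ some $b$-child $u'$ of $u$ has $(s',u')\in R$.

In the second case, $P_{\neg\phi}$ has a strategy $K$ and $P_\phi$ has none. But the nodes $s\in P_\phi$ of standard length with $(s,u)\notin R$ for some $u\in K$ form a strategy. Indeed, for every $a$ there are an $a$-child $s'$ of $s$ and a $b$ such that $(s',u')\notin R$ for all $b$-children $u'$ of $u$, and one of these $u'$ is in $K$. Either way we have a contradiction.
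\end{proof}

\begin{thebibliography}{Mos74}

\bibitem[Bar75]{Bar75} J.~Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem[Coh63]{Coh63} P.~J.~Cohen, A minimal model for set theory, \emph{Bull. Amer. Math. Soc.} 69 (1963), 537--540.

\bibitem[Fri73]{Fri73} H.~Friedman, Countable models of set theories, in \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Math. 337, Springer, 1973, 539--573.

\bibitem[GH17]{GH16} V.~Gitman and J.~D.~Hamkins, Open determinacy for class games, in \emph{Foundations of Mathematics}, Contemp. Math. 690, Amer. Math. Soc., 2017.

\bibitem[LW20]{LW20} P.~Lutz and J.~Walsh, Incompleteness and jump hierarchies, \emph{Proc. Amer. Math. Soc.} 148 (2020). arXiv:1909.10603.

\bibitem[Mos74]{Mos74} Y.~N.~Moschovakis, \emph{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem[Ros36]{Ros36} J.~B.~Rosser, Extensions of some theorems of G\"odel and Church, \emph{J. Symbolic Logic} 1 (1936), 87--91.

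\bibitem[Sat15]{Sat15} K.~Sato, Full and hat inductive definitions are equivalent in NBG, \emph{Arch. Math. Logic} 54 (2015).

\bibitem[She53]{She53} J.~C.~Shepherdson, Inner models for set theory, part III, \emph{J. Symbolic Logic} 18 (1953), 145--167.

\bibitem[Sho61]{Sho61} J.~R.~Shoenfield, The problem of predicativity, in \emph{Essays on the Foundations of Mathematics}, Magnes Press, 1961, 132--139.

\bibitem[Sim09]{Sim09} S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem[Sve65]{Sve65} L.~Svenonius, On the denumerable models of theories with extra predicates, in \emph{The Theory of Models}, North-Holland, 1965, 376--389.

\bibitem[Wil18]{Wil18} K.~J.~Williams, \emph{The Structure of Models of Second-order Set Theories}, PhD dissertation, The City University of New York, 2018. arXiv:1804.09526.

\bibitem[Wil19]{Wil19} K.~J.~Williams, Minimum models of second-order set theories, \emph{J. Symbolic Logic} 84 (2019). arXiv:1709.03955.

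\end{thebibliography}

\end{document}
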